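\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dimension distortion via nearest neighbors]{On the dimension distortion under compactly H\"older mappings: a proof by nearest neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alvarado and Chrontsios Garitsis on the distortion of intermediate dimensions under compactly H\"older mappings. We select disjoint balls in the target, pull their centers back to the source, and compare each resulting point with its nearest neighbor. No dyadic cubes, stopping time or doubling condition are needed, and one of the two terms in the known bound disappears. The same argument treats the Hausdorff and Minkowski dimensions. As an application, we recover the known estimates for Haj\l asz--Triebel--Lizorkin and Haj\l asz--Besov mappings, with a better bound in the Besov range $q>p$.
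\end{abstract}

\maketitle

\section{Introduction}

A super-critical Sobolev mapping is locally H\"older continuous, but it raises dimensions less than its H\"older exponent alone would allow. The reason is that its H\"older coefficients on disjoint cubes are $p$-summable. Gehring--V\"ais\"al\"a \cite{GV} bounded the distortion of the Hausdorff dimension under quasiconformal mappings, and Kaufman \cite{Kau} treated the Hausdorff and Minkowski dimensions under all super-critical Sobolev mappings. Chrontsios Garitsis \cite{CG} turned the summability property into the definition of \emph{compactly H\"older mappings} between metric spaces, and extended Kaufman's Minkowski bound to them. See \cite{Tys} for a survey.

The intermediate dimensions $\dim_\theta$ of Falconer--Fraser--Kempton \cite{FFK}, studied in metric spaces by Banaji \cite{Ban}, lie between the Hausdorff and Minkowski dimensions. Their distortion was determined by Fraser--Tyson \cite{FT} for Euclidean Sobolev mappings. For a $(p,\alpha)$-compactly H\"older mapping from a doubling, uniformly perfect space to a uniformly perfect space, Alvarado and Chrontsios Garitsis \cite[Theorem~1.1]{AC} proved that
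\begin{equation}\label{eq:old}
\dim_\theta f(E)\le\max\Big\{\frac{pa}{\alpha p+a},\,a\Big\},\qquad a=\dim_\theta E.
\end{equation}
Both proofs develop Kaufman's method. They first show that $\dim_\theta$ can be computed with dyadic cubes, which in \cite{AC} are those of Hyt\"onen--Kairema \cite{HK}. They then sort the cubes by the size of their images and estimate each class separately, subdividing the cubes whose images are too large. We replace all of this by one application of the $5B$-covering lemma in the target, and obtain the following.

\begin{theorem}\label{thm:main}
Let $X$ be a metric space and $Y$ a uniformly perfect metric space. Let $\theta\in(0,1)$ and $p,\alpha\in(0,\infty)$, and let $f:X\to Y$ be $(p,\alpha)$-compactly H\"older. If $E\subset X$ has compact closure and $a=\dim_\theta E<\infty$, then
\begin{equation}\label{eq:main}
\dim_\theta f(E)\le\frac{pa}{\alpha p+a}.
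\end{equation}
\end{theorem}

Bounded subsets of a doubling, uniformly perfect space have finite intermediate dimensions, so Theorem~\ref{thm:main} contains \eqref{eq:old}. One point of wording needs comment. In \cite{AC} the set $E$ is only said to be bounded, but the proof uses constants that the definition supplies only for compact sets. In a complete doubling space every bounded set has compact closure, so nothing is lost. In an incomplete space, \eqref{eq:old} is false for general bounded sets; see Remark~\ref{rem:bounded}.

In \cite{AC} the bound \eqref{eq:old} is applied to mappings of fractional smoothness. We include a short proof of this application too.

\begin{theorem}\label{thm:frac}
Let $(X,d_X,\mu)$ be a proper, locally $Q$-homogeneous metric measure space and $Y$ a metric space. Let $s\in(0,\infty)$, $p\in(Q/s,\infty)$ and $q\in(0,\infty]$, and let $f:X\to Y$ be a continuous mapping in $\dot M^s_{p,q}(X:Y)$ or in $\dot N^s_{p,q}(X:Y)$.
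\begin{enumerate}
\item[(i)] Let $t\in(Q/s,p)$. If $f\in\dot M^s_{p,q}(X:Y)$ or $q\le p$, then $f$ is $(t,s-Q/t)$-compactly H\"older. If $p<q<\infty$, then $f$ is $(q,s-Q/t)$-compactly H\"older.
\item[(ii)] If $Y$ is uniformly perfect, $\theta\in(0,1)$, and $E\subset X$ is bounded with $a=\dim_\theta E<\infty$, then
\begin{equation}\label{eq:frac}
\dim_\theta f(E)\le\frac{pa}{sp-Q+a}.
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{AC}. For Besov mappings with $p<q<\infty$, the bound given there is $\max\{qa/((s-Q/p)q+a),\,a\}$, which exceeds the right-hand side of \eqref{eq:frac} when $a>0$. Our last statement contains \cite[Theorem~1.4]{AC}.

\begin{theorem}\label{thm:HB}
For an arbitrary metric space $Y$, the bounds \eqref{eq:main} and \eqref{eq:frac} hold with $\dim_\theta$ replaced throughout by $\dim_H$, or by $\dim_B$. In the Hausdorff version of \eqref{eq:frac}, the set $E$ may be unbounded.
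\end{theorem}

Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:CH} contains the entire proof of Theorem~\ref{thm:main}, whose only outside ingredient is the $5B$-covering lemma. Theorems~\ref{thm:frac} and~\ref{thm:HB} are proved in Sections~\ref{sec:frac} and~\ref{sec:HB}.

\section{Background}\label{sec:background}

\subsection{Metric spaces and dimensions}
All metric spaces have at least two points, and all covers are at most countable. Balls are open and come with a specified center and radius. For $B=B(x,r)$ we put $\lambda B=B(x,\lambda r)$, and $|U|$ denotes the diameter of a set $U$. The notation $A\lesssim A'$ means $A\le CA'$ for a constant $C$.

A space $Y$ is \emph{uniformly perfect} if there is $c\in(0,1)$ such that $B(y,r)\setminus B(y,cr)\ne\emptyset$ whenever $y\in Y$ and $0<r<|Y|$. For such $y$ and $r$,
\begin{equation}\label{eq:up}
cr\le|B(y,r)|\le2r.
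\end{equation}

Let $\theta\in(0,1)$. A cover $\{U_i\}$ is \emph{admissible at scale $\delta\in(0,1)$} if $\delta^{1/\theta}\le|U_i|\le\delta$ for all $i$. The (upper) \emph{intermediate dimension} $\dim_\theta E$ is the infimum of all $d>0$ with the following property: for each $\eps>0$ and all sufficiently small $\delta$, the set $E$ has a cover that is admissible at scale $\delta$ and satisfies $\sum_i|U_i|^d<\eps$. We write $\dim_H$ for the Hausdorff dimension. The (upper) Minkowski dimension is $\dim_BE=\limsup_{\delta\to0}\log N(E,\delta)/\log(1/\delta)$, where $N(E,\delta)$ is the least size of a cover of $E$ by sets of diameter at most $\delta$.

We use the \emph{$5B$-covering lemma} \cite[Theorem~1.2]{Hei}: in any metric space, a family $\mathcal F$ of balls of uniformly bounded radii has a pairwise disjoint subfamily $\mathcal G$ with $\bigcup_{B\in\mathcal F}B\subset\bigcup_{B\in\mathcal G}5B$.

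\subsection{Mappings between metric spaces}
For $f:X\to Y$, $B\subset X$ and $\alpha>0$, put
\[
|f|_{\alpha,B}=\sup\Big\{\frac{d_Y(f(x),f(y))}{d_X(x,y)^\alpha}:x,y\in B,\ x\ne y\Big\}.
\]

\begin{definition}[{\cite[Definition~2.4]{AC}}]\label{def:CH}
Let $p,\alpha\in(0,\infty)$. A mapping $f:X\to Y$ is \emph{$(p,\alpha)$-compactly H\"older}, written $f\in CH^{p,\alpha}$, if for each compact $K\subset X$ and each $\eps\in(0,1)$ there are $r_K,C_K>0$ such that
\[
\sum_i|f|_{\alpha,B_i}^p\le C_K
\]
for every cover $\{B_i\}$ of $K$ by balls that meet $K$, have radii less than $r_K$, and are such that the balls $\eps B_i$ are pairwise disjoint.
\end{definition}

The remaining notions are not needed for Theorem~\ref{thm:main}. A space is \emph{proper} if its closed bounded sets are compact. In a \emph{metric measure space} $(X,d_X,\mu)$, the Borel measure $\mu$ is positive and finite on balls. Such a space is \emph{locally $Q$-homogeneous}, where $Q>0$, if for each compact $K$ there are $R_0,C_0>0$ with
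\begin{equation}\label{eq:hom}
\mu(B(x,r_2))\le C_0(r_2/r_1)^Q\mu(B(x,r_1)),\qquad x\in K,\ 0<r_1<r_2<R_0.
\end{equation}
By compactness, $\inf_{x\in K}\mu(B(x,R_0/2))>0$. Hence
\begin{equation}\label{eq:lower}
r^Q\lesssim\mu(B(x,r)),\qquad x\in K,\ 0<r<R_0/2.
\end{equation}

Following \cite{Haj,KYZ}, a \emph{fractional $s$-gradient} of $f$ is a sequence of measurable functions $g_k:X\to[0,\infty]$, $k\in\Z$, such that for $x,y$ outside a fixed null set,
\[
d_Y(f(x),f(y))\le d_X(x,y)^s\big(g_k(x)+g_k(y)\big)\quad\text{if }\ 2^{-k-1}\le d_X(x,y)<2^{-k}.
\]
A measurable $f$ lies in the Haj\l asz--Triebel--Lizorkin class $\dot M^s_{p,q}(X:Y)$ if it has such a gradient with $\|(g_k)_k\|_{\ell^q}\in L^p(X)$. It lies in the Haj\l asz--Besov class $\dot N^s_{p,q}(X:Y)$ if it has one with $(\|g_k\|_{L^p(X)})_k\in\ell^q$.

\section{Intermediate dimensions and compactly H\"older mappings}\label{sec:CH}

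Throughout this section $f\in CH^{p,\alpha}$, the set $K=\overline E$ is compact, and $r_K,C_K$ are the constants of Definition~\ref{def:CH} for $\eps=1/4$.

The plan is as follows. We cover the image of each set $U_i$ of a given cover by balls of radius comparable to $|U_i|^\gamma$, for one fixed exponent $\gamma$. If a single ball is used, it is paid for by $|U_i|^d$. If several are used, their centers come from points that are close in $X$ but have well separated images, and each ball is paid for by a H\"older coefficient. The first lemma shows that these coefficients are summable.

\begin{lemma}\label{lem:nn}
Let $F\subset K$ be a finite set with at least two points. For $x\in F$, let $x'$ be a point of $F\setminus\{x\}$ nearest to $x$, and put $r_x=d_X(x,x')$. Then
\[
\sum_{x\in F,\ 2r_x<r_K}\bigg(\frac{d_Y(f(x),f(x'))}{r_x^\alpha}\bigg)^p\le C_K.
\]
\end{lemma}

\begin{proof}
We may assume that the sum is not empty. For each $x$ occurring in it, let $B_x=B(x,2r_x)$. This ball contains $x$ and $x'$, so the term of $x$ is at most $|f|_{\alpha,B_x}^p$.

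To complete these balls to a cover of $K$, let $\tau$ be the least of their radii. Let $Z$ be a maximal subset of $K\setminus\bigcup_xB_x$ whose points are at mutual distances at least $\tau$; it is finite. The balls $B_x$ and $B(z,\tau)$, $z\in Z$, cover $K$, are centered in $K$, and have radii less than $r_K$. For any two of them, the distance between the centers is at least half the larger radius, since
\[
d_X(x,y)\ge\max\{r_x,r_y\},\qquad d_X(x,z)\ge2r_x\ge\tau,\qquad d_X(z,w)\ge\tau
\]
for distinct centers $x,y\in F$ and $z,w\in Z$. So the balls become pairwise disjoint when shrunk by the factor $1/4$, and Definition~\ref{def:CH} applies.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $d>0$, and put
\[
\gamma=\alpha+\frac dp,\qquad D=\frac d\gamma=\frac{pd}{\alpha p+d}.
\]
Let $\{U_i\}$ cover $E$, and let $\delta_i\in(0,r_K/2)$ satisfy $|U_i|\le\delta_i$ and $\sum_i\delta_i^d\le1$. Then $f(E)$ has a cover by balls $B(y_j,5\rho_j)$, where each $\rho_j$ is one of the numbers $\delta_i^\gamma$ and
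\[
\sum_j\rho_j^D\le1+C_K.
\]
\end{proposition}

\begin{proof}
For each $x\in E$ choose an index $i(x)$ with $x\in U_{i(x)}$, and write $\delta_x=\delta_{i(x)}$. Apply the $5B$-covering lemma in $Y$ to the balls $B(f(x),\delta_x^\gamma)$, $x\in E$. We get $S\subset E$ such that the balls $B(f(x),5\delta_x^\gamma)$, $x\in S$, cover $f(E)$ and, by disjointness of the selected balls,
\begin{equation}\label{eq:sep}
d_Y(f(x),f(y))\ge\delta_x^\gamma\qquad\text{for distinct }x,y\in S.
\end{equation}
Since $\gamma D=d$, it suffices to show that $\sum_{x\in F}\delta_x^d\le1+C_K$ for every finite $F\subset S$. This also shows that $S$ is at most countable.

The points $x\in F$ with $F\cap U_{i(x)}=\{x\}$ have distinct indices $i(x)$, so they contribute at most $\sum_i\delta_i^d\le1$. Every other $x\in F$ has its nearest neighbor $x'\in F$ at distance $r_x\le\delta_x<r_K/2$. By \eqref{eq:sep},
\[
\delta_x^d=\bigg(\frac{\delta_x^\gamma}{\delta_x^\alpha}\bigg)^p\le\bigg(\frac{d_Y(f(x),f(x'))}{r_x^\alpha}\bigg)^p .
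\]
By Lemma~\ref{lem:nn}, these points contribute at most $C_K$.
\end{proof}

The map $\delta\mapsto\delta^\gamma$ takes the range $[\delta^{1/\theta},\delta]$ to a range of the same form. So the cover just constructed is already admissible up to constants, and it only remains to adjust them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $d>a$ and let $\gamma,D$ be as above. Given a small $\rho>0$, define $\delta$ by $\rho=10\delta^\gamma$. Then $\delta<r_K/2$, and $E$ has a cover $\{U_i\}$, admissible at scale $\delta$, with $\sum_i|U_i|^d\le1$. Proposition~\ref{prop:cover} with $\delta_i=|U_i|$ covers $f(E)$ by balls $B(y_j,5\rho_j)$ with
\[
(\rho/10)^{1/\theta}\le\rho_j\le\rho/10,\qquad\sum_j\rho_j^D\le1+C_K.
\]
With $c$ as in \eqref{eq:up}, enlarge these balls to
\[
V_j=B\big(y_j,\max\{5\rho_j,\rho^{1/\theta}/c\}\big).
\]
For small $\rho$ we have $\rho^{1/\theta}/c\le\rho/2<|Y|$, so \eqref{eq:up} gives $\rho^{1/\theta}\le|V_j|\le\rho$. Thus $\{V_j\}$ is admissible at scale $\rho$. Also $|V_j|\le A\rho_j$, where $A=2\cdot10^{1/\theta}/c$. Hence, for every $D'>D$,
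\[
\sum_j|V_j|^{D'}\le\rho^{D'-D}A^D(1+C_K)\longrightarrow0\qquad\text{as }\rho\to0.
\]
Therefore $\dim_\theta f(E)\le D=pd/(\alpha p+d)$. Let $d\downarrow a$.
\end{proof}

\begin{remark}
The change of scale $\delta\mapsto\delta^{d/D}$ belongs to Kaufman's method; in \cite{CG,AC} it fixes the target scale at which subdivision stops. Pulling back a packing of the image is a standard device for H\"older mappings (see, e.g., \cite[Proposition~13]{Pan}), and the disjointness of the balls $B(x,r_x/2)$ is a familiar fact about nearest neighbors. The contribution here is to combine them, applying the change of scale to each covering set separately. The points of $S$ then determine the radii at which $f$ is tested, so nothing has to be subdivided or counted in $X$.
\end{remark}

\begin{remark}\label{rem:bounded}
Boundedness of $E$ is not enough for \eqref{eq:old} when $X$ is incomplete. Take $X=(0,1)$, $Y=[0,1]$ and $E=\{1/n:n\ge2\}$. Let $f$ map $E$ onto the rationals of $[0,1]$, be affine between consecutive points of $E$, and be constant on $[1/2,1)$. All small balls meeting a given compact set lie in a compact interval on which $f$ is $L$-Lipschitz for some $L$. For such balls $B_i$, with radii $r_i$ and with the $\eps B_i$ disjoint,
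\[
\sum_i|f|_{1/2,B_i}^2\le L^2\sum_i2r_i\le L^2/\eps.
\]
So $f\in CH^{2,1/2}$. Since $\dim_\theta E\le\dim_BE=1/2$, the right-hand side of \eqref{eq:old} is at most $2/3$. But $\dim_\theta f(E)=1$, because an admissible cover with finite sum is finite, so the closures of its members cover $[0,1]$.

One could instead require the constants of Definition~\ref{def:CH} to exist for the bounded set $E$ itself, which is how they are used in \cite{AC}. Bounded sets in a doubling space are totally bounded, so our proof then applies unchanged with $K=E$.
\end{remark}

\begin{remark}
The original definition in \cite{CG} tests only covers by balls of equal radii, and so gives a larger class. In \cite{AC2} the mappings of Definition~\ref{def:CH} are renamed \emph{modified} compactly H\"older for this reason. Theorem~\ref{thm:main} holds for the larger class too. Indeed, for each $k\in\Z$ with $2^{-k}<r_K$, run the proof of Lemma~\ref{lem:nn} on the points with $2^{-k-1}\le r_x<2^{-k}$, using $B_x=B(x,2^{-k})$. All radii are now equal, and these points contribute at most $C_K$. If $\alpha$ is replaced by $\beta\in(0,\alpha)$, they contribute at most $2^{-k(\alpha-\beta)p}C_K$. Summing over $k$ gives the lemma with exponent $\beta$ and a new constant. The lemma was our only use of Definition~\ref{def:CH}, so \eqref{eq:main} holds with $\beta$ in place of $\alpha$, and we let $\beta\uparrow\alpha$.
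\end{remark}

\section{Intermediate dimensions and fractionally smooth mappings}\label{sec:frac}

Let $X$, $Y$ and $Q$ be as in Theorem~\ref{thm:frac}. As in \cite{CG,AC}, we combine a Morrey inequality with the maximal function argument of Balogh--Tyson--Wildrick \cite[Lemma~3.3]{BTW}. Because $f$ is continuous, the Morrey inequality follows from the usual telescoping argument.

\begin{proposition}\label{prop:CH}
Let $\sigma>0$ and $Q/\sigma<t<p<\infty$. Suppose that $f:X\to Y$ is continuous, and that there are a non-negative $g\in L^p(X)$ and a null set $N$ such that
\begin{equation}\label{eq:haj}
d_Y(f(x),f(y))\le d_X(x,y)^\sigma\big(g(x)+g(y)\big)\quad\text{for }x,y\notin N,\ 0<d_X(x,y)<1.
\end{equation}
Then $f\in CH^{t,\alpha}$ with $\alpha=\sigma-Q/t$.
\end{proposition}

\begin{proof}
Fix a compact set $K_0$ and $\eps\in(0,1)$. Let $K$ be the closed $1$-neighborhood of $K_0$, which is compact. Take $R_0$ from \eqref{eq:hom} for $K$, and put $R=\min\{R_0,1\}/20$. Let $B$ be a ball of radius less than $R$ that meets $K_0$, so that $B\subset K$. The implicit constants below do not depend on $B$.

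Put $I=(\int_{3B}g^t\,d\mu)^{1/t}$. Let $x,y\in B$ be distinct, and put $\ell_k=2^{-k}d_X(x,y)$ for $k\ge0$. The ball $B(x,\ell_k)$ lies in $3B$. It contains a point $x_k\notin N$ at which $g^t$ is at most its average over that ball, so $g(x_k)\lesssim\ell_k^{-Q/t}I$ by \eqref{eq:lower}. Choose $y_k\in B(y,\ell_k)$ in the same way. By \eqref{eq:haj},
\begin{gather*}
d_Y(f(x_0),f(y_0))\lesssim\ell_0^\alpha I,\\
d_Y(f(x_k),f(x_{k+1}))+d_Y(f(y_k),f(y_{k+1}))\lesssim\ell_k^\alpha I.
\end{gather*}
Since $f(x_k)\to f(x)$ and $f(y_k)\to f(y)$, summing gives $d_Y(f(x),f(y))\lesssim\ell_0^\alpha I$. That is,
\begin{equation}\label{eq:morrey}
|f|_{\alpha,B}^t\lesssim\int_{3B}g^t\,d\mu.
\end{equation}

Let $Mh(w)$ be the supremum of the averages of $|h|$ over the balls that contain $w$, are centered in $K$, and have radius less than $3R$. Put $Mh(w)=0$ if there is no such ball. The operator $M$ is bounded on $L^\infty$, and it is of weak type $(1,1)$ by the $5B$-covering lemma and \eqref{eq:hom}. By Marcinkiewicz interpolation it is bounded on $L^{p/t}$. Thus $M(g^t)$ lies in $L^{p/t}$ and vanishes outside a bounded set, so it is integrable. On $\eps B$ it is at least the average of $g^t$ over $3B$, and $\mu(3B)\lesssim\mu(\eps B)$ by \eqref{eq:hom}. Hence \eqref{eq:morrey} gives
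\[
|f|_{\alpha,B}^t\lesssim\int_{\eps B}M(g^t)\,d\mu.
\]
Summing over any family of such balls $B_i$ with the $\eps B_i$ disjoint, we obtain $\sum_i|f|_{\alpha,B_i}^t\lesssim\int_XM(g^t)\,d\mu<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $(g_k)$ be a fractional $s$-gradient as in the definition of the class containing $f$.

If $f\in\dot M^s_{p,q}(X:Y)$, then $g=\sup_kg_k$ lies in $L^p(X)$. The same holds if $f\in\dot N^s_{p,q}(X:Y)$ and $q\le p$, since then $\sum_k\|g_k\|_{L^p}^p<\infty$. This $g$ satisfies \eqref{eq:haj} with $\sigma=s$, and Proposition~\ref{prop:CH} gives the first claim of (i).

In every case $\sup_k\|g_k\|_{L^p}<\infty$. So for $\sigma\in(0,s)$ the function $g=\sup_{k\ge0}2^{-k(s-\sigma)}g_k$ lies in $L^p(X)$. It satisfies \eqref{eq:haj}, because $d_X(x,y)^s\le2^{-k(s-\sigma)}d_X(x,y)^\sigma$ when $d_X(x,y)<2^{-k}$. (This is the standard embedding recorded in \cite[Lemma~4.5(4)]{AC}.) Therefore
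\begin{equation}\label{eq:all}
f\in CH^{u,\sigma-Q/u}\qquad\text{whenever }0<\sigma<s\text{ and }Q/\sigma<u<p.
\end{equation}
If $p<q<\infty$, take $u\in(t,p)$ and $\sigma=s-Q/t+Q/u$. Then $f\in CH^{u,s-Q/t}$, and this class lies in $CH^{q,s-Q/t}$ because $u<q$. This completes (i).

For (ii), the set $\overline E$ is compact because $X$ is proper. Theorem~\ref{thm:main} and \eqref{eq:all} give $\dim_\theta f(E)\le ua/(\sigma u-Q+a)$. Let $u\uparrow p$ and $\sigma\uparrow s$.
\end{proof}

\section{Distortion of the Hausdorff and Minkowski dimensions}\label{sec:HB}

\begin{proof}[Proof of Theorem~\ref{thm:HB}]
Let $f\in CH^{p,\alpha}$ and let $K=\overline E$ be compact. We use the notation of Proposition~\ref{prop:cover}, which places no restriction on $Y$.

Let $d>\dim_HE$ and $\delta\in(0,r_K/2)$. Cover $E$ by sets with $|U_i|<\delta$ and $\sum_i|U_i|^d<1$, and choose $\delta_i\in(|U_i|,\delta)$ with $\sum_i\delta_i^d\le1$. The proposition covers $f(E)$ by sets of diameter at most $10\delta^\gamma$, and the $D$-th powers of these diameters sum to at most $10^D(1+C_K)$. Letting $\delta\to0$ gives $\dim_Hf(E)\le D$.

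Let $d>\dim_BE$. For small $\delta$ we have $N(E,\delta)\delta^d\le1$. The proposition with every $\delta_i=\delta$ gives $N(f(E),10\delta^\gamma)\le(1+C_K)\delta^{-\gamma D}$, so $\dim_Bf(E)\le D$.

In both cases, letting $d$ decrease to the dimension of $E$ gives \eqref{eq:main}. Then \eqref{eq:frac} follows from \eqref{eq:all} as before. Finally, an unbounded set is a countable union of bounded ones, $\dim_H$ is countably stable, and the bound in \eqref{eq:frac} increases with $a$. This gives the last assertion.
\end{proof}

\end{document}
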